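# Murphy's law for the projective dimension of hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terao's conjecture says that the intersection lattice of a hyperplane arrangement decides whether its module of logarithmic derivations has projective dimension zero. We show that the corresponding statement fails for all positive projective dimensions. In each rank $\ell\ge4$, every constructible function with values in $\{1,\dots,\ell-2\}$ is, locally, the projective dimension of a family of arrangements with constant lattice. This holds for derivations and for logarithmic forms simultaneously, over any infinite field. In particular, tameness is not combinatorial, and the tame locus of such a family can be any constructible set.

## 1. Introduction

Let $K$ be an infinite field, $V=K^\ell$ and $S=\operatorname{Sym}V^*$. We identify a central arrangement $\mathcal A$ in $V$ with a finite set of pairwise non-proportional linear forms. Put
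$$D(\mathcal A)=\{\theta\in\operatorname{Der}_K S:\ \theta(\alpha)\in\alpha S\text{ for all }\alpha\in\mathcal A\}.$$
The module of logarithmic $p$-forms is $\Omega^p(\mathcal A)\cong(\bigwedge^pD(\mathcal A))^*$. These modules are reflexive, so their projective dimension is at most $\ell-2$. The arrangement is *free* if $\operatorname{pd}D(\mathcal A)=0$, and *tame* if $\operatorname{pd}\Omega^p(\mathcal A)\le p$ for all $p$. Tameness is a standard hypothesis in work on critical points of master functions and on Bernstein–Sato polynomials [CDFV, W].

A central problem is to decide how much of this homological information is determined by the intersection lattice, or equivalently by the matroid. Terao's conjecture [OT, Conjecture 4.138] asserts that freeness is.

### Previous results

On the positive side, Abe and Kühne [AK] proved Terao's conjecture for arrangements with a heavy flag. Anghel and Stan [AS] proved it for complex arrangements of at most 18 lines. Yuzvinsky [Y] showed that freeness is Zariski open among arrangements with a given lattice. Abe proposed to approach the conjecture by controlling projective dimension combinatorially. He found classes in which the lattice determines the projective dimension [A1] or tameness [A2].

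On the negative side, Ziegler [Z] showed that the degrees of generators are not combinatorial. Such "Ziegler pairs" are now known in higher dimensions [AKP, DP]. Freeness of multiarrangements is not combinatorial [DW], and neither is the generic splitting type of a line arrangement [G]. Tsujie [T] recently disproved Terao's conjecture over $\mathbb F_{121}$.

### New results

A function on $K^N$ with finitely many values is *constructible* if its fibres are finite unions of Zariski locally closed sets.

**Theorem 1.** *Let $\ell\ge4$, let $\varphi:K^N\to\{1,\dots,\ell-2\}$ be constructible, and let $t_0\in K^N$. There are a Zariski open neighbourhood $U$ of $t_0$ and essential arrangements $\mathcal A_t$ in $K^\ell$, for $t\in U$, whose defining forms depend polynomially on $t$, such that:*

1. *the matroid of $\mathcal A_t$ is independent of $t\in U$;*
2. *for all $t\in U$ and all $1\le p\le\ell-1$,*
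$$\operatorname{pd}D(\mathcal A_t)=\operatorname{pd}\Omega^p(\mathcal A_t)=\varphi(t).$$

**Corollary 2.** *Let $\ell\ge4$.*

*(a) There are arrangements $\mathcal A_1,\dots,\mathcal A_{\ell-2}$ in $\mathbb Q^\ell$ with the same oriented matroid and with diffeomorphic complex complements, such that $\operatorname{pd}D(\mathcal A_i)=\operatorname{pd}\Omega^1(\mathcal A_i)=i$. The first is tame and the others are not.*

*(b) Every constructible subset of $K^N$ is, near any given point, the tame locus of a family with constant lattice. In such families, projective dimension need be neither upper nor lower semicontinuous.*

The ranges in Theorem 1 are optimal. In rank at most three, every arrangement is tame and has projective dimension at most one. Values above $\ell-2$ never occur. The value $0$ cannot be allowed, by Yuzvinsky's theorem.

All the arrangements in Theorem 1 are non-free, so **Terao's conjecture in characteristic zero is not settled here**. The theorem shows that freeness is the only nontrivial bound on $\operatorname{pd}D(\mathcal A)$ that could be combinatorial.

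The main tool turns any arrangement of codimension two subspaces into a hyperplane arrangement in the same space. It preserves both the projective dimension and the constancy of the combinatorics. For $W\subset V^*$, write $(W)$ for the ideal generated by $W$.

**Theorem 3 (transfer).** *Let $W_1(t),\dots,W_n(t)$, with $n\ge2$, be distinct two-dimensional subspaces of $V^*$, spanned by forms depending polynomially on $t$. Suppose that the dimensions of all their partial sums are constant near $t_0$. Put $I_t=\bigcap_i(W_i(t))$.*

*Then near $t_0$ there is a polynomial family of arrangements $\mathcal A_t$ in $V$, with constant matroid, such that $D(\mathcal A_t)$ is the direct sum of a free module and a rank two module $E_t$ fitting into an exact sequence*
$$0\to S(-2n)\to E_t\to I_t(-2n(n-1))\to0.$$
*Moreover, $\operatorname{pd}D(\mathcal A_t)=\operatorname{pd}\Omega^p(\mathcal A_t)=\operatorname{pd}I_t$ for $1\le p\le\ell-1$. If the $W_i(t)$ span $V^*$, then $\mathcal A_t$ is essential.*

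To my knowledge, Theorems 1 and 3 and the non-combinatoriality of tameness are new. Related connections between logarithmic modules and codimension two ideals appear in [AM] and [MNS].

Section 2 illustrates the mechanism. Section 3 shows that certain general choices preserve combinatorics. Section 4 proves Theorem 3. Sections 5 and 6 construct the subspace arrangements to which it is applied.

## 2. An example with fifteen planes

This section is not used later, and I claim no priority for isolated examples of this kind. Use coordinates $u,v,z,w$ on $\mathbb R^4$ and put $x=u+v$. For $t>5$, let
$$p=u(u-z)(u-2z),\qquad q=v(v-3z)(v-tz),\qquad f=\prod_{c\in\{1,2,3,5,t,t+1\}}(x-cz).$$
Let $\mathcal B_t$ be defined by $z\,p\,q\,f\,w(w-x)$. We claim that its matroid is constant, and that
$$\operatorname{pd}D(\mathcal B_6)=1,\qquad \operatorname{pd}D(\mathcal B_t)=2\quad(t\ne6).$$

In the affine $(u,v)$-plane $z=1$, the function $x$ takes distinct values at the nine points $p=q=0$. Hence the factors of $zpqfx$ have constant matroid. That matroid determines the matroid of $\mathcal B_t$. The form $f$ vanishes at all nine points except those in
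$$Z=\{(0,0),(1,3),(2,t)\}.$$

The module $D(\mathcal B_t)$ is the direct sum of the multiples of the Euler derivation and the submodule $D_z$ defined by $\theta(z)=0$. For $\theta\in D_z$, write $\theta(x)=fh$. A given $h$ occurs exactly when $fh\in(p,q)$ and $fh\in(w,w-x)$. This gives
$$0\to S^2\to D_z\to I_Z\cap(x,w)\to0,$$
where the kernel has basis $pq(\partial_u-\partial_v)$, $w(w-x)\partial_w$. There is also the exact sequence
$$0\to S/(I_Z\cap(x,w))\to S/I_Z\oplus S/(x,w)\to M\to0,\qquad M=S/(I_Z+(x,w)).$$

If $t\ne6$, then $Z$ is not collinear. So $\dim M_1=2$, while $\dim M_d=1$ for large $d$. Thus $M$ has depth zero and projective dimension $4$, and the two sequences give $\operatorname{pd}D_z=2$.

If $t=6$, then $M=\mathbb R[z]$, and the sequences give $\operatorname{pd}D_z\le1$. The localization at $x=z=w=0$ has reduced characteristic polynomial $\lambda^2-8\lambda+13$. By Terao's factorization theorem [OT, Theorem 4.137] it is not free, so neither is $\mathcal B_6$.

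The lattice does not see whether $Z$ is collinear, but the projective dimension does.

## 3. General choices

A *configuration* is a finite labelled collection $(W_i)$ of nonzero subspaces of $V^*$. For a set $J$ of labels, put $W_J=\sum_{i\in J}W_i$ and $\rho(J)=\dim W_J$. We call $\rho$ the *type* of the configuration.

In a *family* of configurations, each $W_i(t)$ is spanned by finitely many forms depending polynomially on $t\in K^N$. "Near $t_0$" always refers to the Zariski topology. Ranks are lower semicontinuous. So, to show that the type is constant near $t_0$, it suffices to show that $\rho_t\le\rho_{t_0}$ near $t_0$.

For $h\in V$, let $h^\perp\subset V^*$ be the space of forms vanishing at $h$. The following formula is Lovász's theorem on Dilworth truncation [L]. We include a proof valid over every infinite field.

**Lemma 4.** *Let $W_1,\dots,W_n$ be a configuration. Let $\tau$ be the minimum of $\sum_k(\rho(J_k)-1)$ over all partitions of $\{1,\dots,n\}$ into nonempty sets $J_k$. If no $W_i$ is contained in $h^\perp$, then*
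$$\dim\sum_i(W_i\cap h^\perp)\le\tau .$$
*Equality holds for general $h$.*

*Proof.* The inequality follows from $\sum_{i\in J}(W_i\cap h^\perp)\subset W_J\cap h^\perp$. We prove equality by induction on $n$. Let
$$R=\ker\Big(\bigoplus_iW_i\to V^*\Big),\qquad \varepsilon_h:R\to K^n,\quad (w_i)\mapsto(w_i(h)).$$
Then $R_0=\ker\varepsilon_h$ is the space of relations among the spaces $W_i\cap h^\perp$.

Choose $h$ general, so that $\varepsilon_h$ has maximal rank. We claim that
$$\varepsilon_g(R_0)\subset\operatorname{im}\varepsilon_h\qquad\text{for all }g\in V. \tag{1}$$
Suppose that $w\in R_0$ violates this. Choose $r_1,\dots,r_m\in R$ mapping to a basis of $\operatorname{im}\varepsilon_h$. The vectors $\varepsilon_{h+sg}(r_i)$ and $\varepsilon_g(w)$ are independent for $s=0$, and hence for some $s\ne0$. Since $\varepsilon_{h+sg}(w)=s\varepsilon_g(w)$, this contradicts maximality.

Let $\Lambda\subset K^n$ be the annihilator of $\operatorname{im}\varepsilon_h$. It contains $(1,\dots,1)$. If $\dim\Lambda=1$, then $\dim R_0=\dim R-n+1$, and
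$$\dim\sum_i(W_i\cap h^\perp)=\sum_i(\dim W_i-1)-\dim R_0=\rho(\{1,\dots,n\})-1\ge\tau.$$

Otherwise, take a nonconstant $c\in\Lambda$. For $w\in R_0$, (1) gives $\sum c_iw_i(g)=0$ for all $g$. Thus $(c_iw_i)\in R_0$. So $R_0$ is stable under the diagonal operator $c$, and it splits according to the level sets of $c$. Therefore $\sum_i(W_i\cap h^\perp)$ is the direct sum of the corresponding sums over these level sets. Applying induction to each level set finishes the proof. ∎

**Lemma 5.** *Suppose that a family has constant type near $t_0$. Each of the following operations preserves this property.*

*(a) Removing members, or adjoining sums of members.*

*(b) Adjoining the line spanned by a general constant linear combination of the generators of one member $W_i(t)$.*

*(c) Adjoining the nonzero spaces $W_i(t)\cap h^\perp$, for a general $h\in V$ independent of $t$.*

*(d) Applying a general linear surjection $\pi$, independent of $t$, onto a space of dimension $d\ge1$. In this case $\dim\pi W_J=\min(\rho(J),d)$.*

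*Proof.* Part (a) is clear. In each other case we give an upper bound for the new type that depends only on $\rho$, holds near $t_0$, and is attained at $t_0$ by a general choice.

In (b), the sum of $W_J$ and the new line has dimension at most $\min(\rho(J)+1,\rho(J\cup\{i\}))$. In (d), the bound is the stated one.

In (c), no $W_i(t)$ lies in $h^\perp$ for $t$ near $t_0$. The space $W_i(t)\cap h^\perp$ is then spanned by the forms $\beta(h)\alpha-\alpha(h)\beta$, where $\alpha,\beta$ run through the generators of $W_i(t)$. These are polynomial in $t$. For sums of new members, Lemma 4 gives the bound. For a sum that also involves a nonempty set $J$ of old members, use
$$\dim\Big(W_J+\sum_{i\in J'}(W_i\cap h^\perp)\Big)=1+\dim\Big((W_J\cap h^\perp)+\sum_{i\in J'}(W_i\cap h^\perp)\Big)$$
and apply Lemma 4 to the right-hand side. ∎

## 4. Proof of the transfer theorem

### Interpolation

**Lemma 6.** *Let $R$ be a polynomial ring over $K$, and let $\lambda_1,\dots,\lambda_k\in R$ be distinct linear forms, possibly including zero.*

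*(a) Let $r_1,\dots,r_k\in R$. Suppose that for each nonzero difference $\delta=\lambda_i-\lambda_j$, and each congruence class of the $\lambda$'s modulo $\delta$, the equations $P(\lambda_a)=r_a$ belonging to that class have a solution $P\in R[y]$. Then all $k$ equations have a common solution in $R[y]$.*

*(b) Let $\theta\in\operatorname{Der}_KR$ satisfy $\theta(\delta)\in\delta R$ for all these differences. Then $\theta$ extends to a derivation of $R[y]$ preserving every ideal $(y-\lambda_i)$.*

*Proof.* (a) The Lagrange interpolation polynomial has coefficients in the fraction field of $R$, with possible poles only along the differences $\delta$. Over $R_{(\delta)}$, the products $\prod(y-\lambda_a)$ taken over different classes are comaximal. The Chinese remainder theorem therefore gives a common solution in $R_{(\delta)}[y]$. Its remainder modulo the monic polynomial $\prod_{a=1}^k(y-\lambda_a)$ is the Lagrange polynomial. So the Lagrange polynomial has no poles.

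(b) We need $P=\theta(y)$ with $P(\lambda_a)=\theta(\lambda_a)$ for all $a$. A class modulo $\delta$ consists of forms $\lambda+c_a\delta$ with $c_a\in K$. For that class, $P=\theta(\lambda)+(y-\lambda)\theta(\delta)/\delta$ works. Now apply (a). ∎

### Construction

We choose two general hyperplanes through each subspace, complete them to a supersolvable arrangement, and then delete one hyperplane for each subspace. We suppress $t$ from the notation.

Choose successively two general forms $\alpha_i,\beta_i$ in each $W_i$, as in Lemma 5(b). Let $B_1$ be the set of these $2n$ forms. Since the $W_i$ are distinct, each new form in $W_i$ can be chosen outside the other $W_j$ and outside the span of any two earlier forms. Thus any three elements of $B_1$ are independent.

Next choose general vectors $h_1,\dots,h_\ell\in V$ successively. For $i<\ell$, define
$$B_{i+1}=\{\beta(h_i)\alpha-\alpha(h_i)\beta:\ \alpha,\beta\in B_i,\ \alpha\ne\beta\},$$
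keeping one form from each proportionality class. By Lemma 5, the arrangement
$$\widehat{\mathcal A}=B_1\cup\dots\cup B_\ell$$
has constant matroid near $t_0$.

Distinct pairs in $B_1$ span distinct planes in $V^*$. These planes meet the general hyperplane $h_1^\perp$ in distinct lines. Hence the elements of $B_2$ correspond bijectively to the pairs in $B_1$. Let $\gamma_i\in B_2$ correspond to $\{\alpha_i,\beta_i\}$, so that $\gamma_i$ spans $W_i\cap h_1^\perp$. Define
$$\mathcal A=\widehat{\mathcal A}\setminus\{\gamma_1,\dots,\gamma_n\}.$$
Its matroid is constant near $t_0$. It is essential if the $W_i$ span $V^*$.

Now fix $t$ near $t_0$, and let $x_1,\dots,x_\ell$ be the basis dual to $h_1,\dots,h_\ell$. Each form in $B_i$ vanishes at $h_1,\dots,h_{i-1}$ but not at $h_i$. After scaling, it has the shape
$$x_i-\lambda(x_{i+1},\dots,x_\ell).$$
The difference of two distinct such forms is a nonzero multiple of an element of $B_{i+1}$.

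### Splitting off a free module

Let $R_i=K[x_i,\dots,x_\ell]$. Let $D_i$ be the $R_i$-module of logarithmic derivations of $B_i\cup\dots\cup B_\ell$, with $R_{\ell+1}=K$ and $D_{\ell+1}=0$. By Lemma 6(b), restricting derivations to $R_{i+1}$ gives exact sequences
$$0\to R_i\cdot\Big(\prod_{\alpha\in B_i}\alpha\Big)\partial_i\to D_i\to D_{i+1}\otimes_{R_{i+1}}R_i\to0.$$
So every $D_i$ is free, and $D(\widehat{\mathcal A})=D_1$ surjects onto $F:=D_3\otimes_{R_3}S$.

Restriction to $R_3$ also maps $D(\mathcal A)$ to $F$. This map is surjective because $D(\widehat{\mathcal A})\subset D(\mathcal A)$. Hence
$$D(\mathcal A)\cong F\oplus E,\qquad E=\{f\partial_1+g\partial_2\in D(\mathcal A)\},$$
where $F$ is free of rank $\ell-2$.

### The module $E$

Let $Q$ be the product of the forms in $B_2\setminus\{\gamma_1,\dots,\gamma_n\}$. Its degree is
$$m=\binom{2n}{2}-n=2n(n-1).$$
Write $\alpha\in B_1$ as $x_1-\lambda_\alpha$, and let $c_\alpha$ be the coefficient of $x_2$ in $\lambda_\alpha$. The $c_\alpha$ are distinct, because every element of $B_2$ involves $x_2$. The derivation $f\partial_1+g\partial_2$ belongs to $E$ exactly when
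$$Q\mid g\qquad\text{and}\qquad f\equiv c_\alpha g\pmod\alpha\quad\text{for all }\alpha\in B_1. \tag{2}$$
We claim that the polynomials $g$ that occur are exactly those in $QI$, where $I=\bigcap_i(W_i)$.

Suppose that (2) holds. Comparing the congruences for $\alpha_i$ and $\beta_i$ gives $g\in(W_i)$. The only element of $B_2$ in $W_i$ is $\gamma_i$, so $Q\notin(W_i)$. Since $(W_i)$ is prime, $g/Q\in(W_i)$. Thus $g\in QI$.

Conversely, let $g\in QI$. We need $f\in R_2[x_1]$ with $f(\lambda_\alpha)=c_\alpha g(\lambda_\alpha)$ for all $\alpha\in B_1$. Modulo a form $\delta\in B_2$, all congruence classes of the $\lambda_\alpha$ are singletons, except for one pair $\{\lambda_\alpha,\lambda_\beta\}$. For this pair we have $g\in(\alpha,\beta)$, because either $\delta\mid Q$, or $\delta=\gamma_i$ and $(\alpha,\beta)=(W_i)$. So both prescribed values are divisible by $\delta$, and linear interpolation between them has coefficients in $R_2$. Lemma 6(a) now provides $f$. This proves the claim.

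When $g=0$, condition (2) says that $\prod_{\alpha\in B_1}\alpha$ divides $f$. The map $f\partial_1+g\partial_2\mapsto g/Q$ therefore gives
$$0\to S(-2n)\to E\to I(-m)\to0, \tag{3}$$
where derivations are graded by the degree of their coefficients.

### Projective dimensions

By (3), $\operatorname{Ext}^i(E,S)\cong\operatorname{Ext}^i(I,S)$ for $i\ge2$, up to a shift. Also $\operatorname{pd}I\ge1$. To conclude that $\operatorname{pd}E=\operatorname{pd}I$, it remains to show that $E$ is not free.

Suppose that $E$ has a homogeneous basis of degrees $d_1,d_2$. Since $I$ has codimension two, comparing Hilbert series in (3) gives $d_1+d_2=2n+m\le2m$. But $I$ is not principal, so both basis elements map to nonzero elements of $I$. Hence $d_1,d_2>m$, a contradiction.

Finally, $E$ is reflexive of rank two over a factorial ring. So, up to shifts, $E^*\cong E$ and $(\bigwedge^2E)^*\cong S$, while the higher exterior powers of $E$ are torsion. It follows that
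$$\Omega^p(\mathcal A)\cong\Big(\bigwedge\nolimits^p(F\oplus E)\Big)^*$$
is the direct sum of a free module and $\binom{\ell-2}{p-1}$ shifted copies of $E$. This number is positive for $1\le p\le\ell-1$. Theorem 3 follows. ∎

## 5. Subspace arrangements with prescribed projective dimension

For now we allow any number of variables.

**Proposition 7.** *Let $\ell$, $\varphi$ and $t_0$ be as in Theorem 1. In some space of linear forms of dimension at least $\ell$, there is a family of distinct two-dimensional subspaces $W_i(t)$ which span the space, have constant type near $t_0$, and satisfy*
$$\operatorname{pd}\bigcap_i(W_i(t))=\varphi(t)\qquad\text{near }t_0.$$

*Proof.* Partition $K^N$ according to which of the finitely many polynomials describing $\varphi$ vanish. List each nonempty part $C$ exactly $\varphi|_C-1$ times. This gives
$$\varphi(t)=1+\#\{j: t\in C_j\},\qquad C_j=\{f_{j1}=\dots=f_{js}=0,\ g_j\ne0\}\quad(1\le j\le r).$$
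By adding empty sets, with $g_j=0$, we may assume $r\ge\ell$. By padding with zero polynomials, we may assume that $s\ge3$ is independent of $j$ and that $f_{j1}=f_{j2}=0$ identically.

**Step 1: the configuration.** Choose distinct $\xi_1,\dots,\xi_s\in K$, and distinct $\zeta_1,\dots,\zeta_{s-1}\in K$ with $\zeta_1=0$. Put
$$\eta_{ja}=1+\xi_ag_j+f_{ja}.$$
Multiplying all the $f_{ja}$ and $g_j$ by one general nonzero constant does not change the $C_j$. So we may assume that, near $t_0$,
$$\eta_{ja}\ne0\quad\text{for all }j,a,\qquad g_j+\zeta_b\ne0\quad\text{for all }j\text{ and all }b\ge2. \tag{4}$$

Work in $T=K[x,u_1,v_1,\dots,u_r,v_r]$, and put $\alpha_{ja}=u_j-\xi_av_j$. The configuration has four kinds of members:

- (I) $\langle\alpha_{ja},\ x-\eta_{ja}v_j\rangle$, for all $j,a$;
- (II) $\langle\alpha_{ia},\ \alpha_{jb}\rangle$, for $i<j$ and all $a,b$;
- (III) $\langle x,\ v_j-\zeta_bu_j\rangle$, for all $j$ and $1\le b\le s-1$;
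- (IV) $\langle x,\ \alpha_{ia}-\alpha_{jb}\rangle$, for $i<j$ and all $a,b$.

They are distinct and span all linear forms. Only those of kind (I) depend on $t$.

**Step 2: the type is constant.** Fix a set of members, with the displayed generators, and let $M_t$ be their sum.

Suppose first that the set has a member of kind (III) or (IV), or that for some $j$ the generators include a form $x-\eta_{ja}v_j$ and two distinct forms $\alpha_{jb},\alpha_{jc}$. In either case $x\in M_t$ for every $t$. By (4), a member of kind (I), together with $x$, spans $\langle x,u_j,v_j\rangle$. Hence $M_t$ is independent of $t$.

Otherwise, $M_t$ is spanned by a fixed set of $\alpha$'s and by at most one form $x-\eta_{ja}v_j$ for each $j$. Whenever that form occurs, $\alpha_{ja}$ is the only $\alpha$ with first index $j$. Modulo $x$ and the $\alpha$'s, these additional forms become nonzero multiples of the corresponding $v_j$, which are independent. So $\dim M_t$ is again constant.

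From now on, fix $t$ satisfying (4).

**Step 3: kinds (I) and (II) give a Cohen–Macaulay scheme.** Let $J$ be the intersection of the primes of kinds (I) and (II). Let $I_j$ be the intersection of the primes of kind (I) with index $j$. It is extended from the ideal of the $s$ points
$$Z_j=\{(x:u_j:v_j)=(\eta_{ja}:\xi_a:1)\}\subset\mathbb P^2,$$
so $\operatorname{pd}I_j=1$. Put $F_j=\prod_a\alpha_{ja}\in I_j$ and $F=\prod_jF_j$. We claim that
$$J=\sum_j(F/F_j)I_j\qquad\text{and}\qquad\operatorname{pd}J=1. \tag{5}$$
This is an instance of Schwartau's liaison addition [S], which was applied to arrangements in [MNS]. We give the short proof.

Call the sum $J'$. If $\sum_j(F/F_j)p_j=0$, then $F_j\mid p_j$ for each $j$, since the $F_j$ are pairwise coprime. Hence there is an exact sequence
$$0\to T^{r-1}\to\bigoplus_jI_j\to J'\to0.$$
Thus $\operatorname{pd}J'\le1$, and every associated prime of $T/J'$ has height at most two.

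A prime containing $J'$ contains $F$. If it contains exactly one $F_j$, then $J'$ and $I_j$ have the same localization there, so it contains a prime of kind (I). If it contains two of the $F_j$, it contains a prime of kind (II). So the associated primes are among those of kinds (I) and (II). At a prime of kind (I), $J'$ localizes to $I_j$. At a prime of kind (II), it localizes to $(F_i,F_j)$. In both cases this is the maximal ideal of the local ring. This proves (5).

**Step 4: a colon ideal detects the sets $C_j$.** Put
$$P_j=\prod_{b=1}^{s-1}(v_j-\zeta_bu_j),\qquad P=\prod_jP_j\cdot\prod_{i<j}\prod_{a,b}(\alpha_{ia}-\alpha_{jb}).$$
The ideal of the whole configuration is $I=J\cap(x,P)$. Use bars for images in $\bar T=T/(x)$. By (4), $x$ is a nonzerodivisor modulo $J$. Therefore $I\cap(x)=xJ$, while $\bar I=\bar J\cap(P)=P\cdot(\bar J:P)$. Ignoring shifts, we obtain
$$0\to J\to I\to\mathfrak a\to0,\qquad \mathfrak a=(\bar J:P)\subset\bar T. \tag{6}$$
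Let $\mathfrak m_j=(u_j,v_j)\subset\bar T$. We claim that
$$\mathfrak a=\bigcap_{j:\,t\in C_j}\mathfrak m_j, \tag{7}$$
where the empty intersection is $\bar T$.

The ring $\bar T/\bar J$ is Cohen–Macaulay. Its associated primes are thus its minimal primes, namely the $\mathfrak m_j$ and the primes of kind (II). Since $\bar T/\mathfrak a$ embeds in $\bar T/\bar J$, it suffices to check (7) at these primes.

At a prime of kind (II), formula (5) shows that $\bar J$ localizes to the maximal ideal. This ideal contains $P$, so $\mathfrak a$ localizes to the unit ideal.

At $\mathfrak m_j$, the ideal $\mathfrak a$ has the same localization as $(\bar I_j:P_j)$. We may compute this colon ideal in $K[u_j,v_j]$. There $\bar I_j$ has colength $s$, because $x$ vanishes at no point of $Z_j$. The line through the first two points of $Z_j$ is $x=v_j+g_ju_j$. So $Z_j$ is collinear exactly when all the $f_{ja}$ vanish at $t$.

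- Suppose that $Z_j$ is not collinear. The Hilbert function of $K[u_j,v_j]/\bar I_j$ begins $1,2$ and has sum $s$. It therefore vanishes in degree $s-1$. So $P_j\in\bar I_j$, and the colon ideal is the unit ideal.
- Suppose that $Z_j$ is collinear. Then $\bar I_j=(v_j+g_ju_j,\ u_j^s)$, and
$$P_j\equiv\pm\,u_j^{s-1}\prod_b(g_j+\zeta_b)\pmod{\bar I_j}.$$
By (4), the colon ideal is $\mathfrak m_j$ if $g_j\ne0$, and the unit ideal if $g_j=0$.

This proves (7).

**Step 5: the projective dimension.** Let $e=\#\{j:t\in C_j\}=\varphi(t)-1$. The $\mathfrak m_j$ involve disjoint sets of variables. So $\mathfrak a$ is a product of $e$ of them, and its minimal resolution is the tensor product of their minimal resolutions. Thus $\operatorname{pd}_{\bar T}\mathfrak a=e$ and $\operatorname{pd}_T\mathfrak a=e+1$. By (5) and (6),
$$1\le\operatorname{pd}I\le e+1.$$
This settles the case $e=0$. If $e\ge2$, then (6) gives $\operatorname{Ext}^{e+1}_T(I,T)\cong\operatorname{Ext}_T^{e+1}(\mathfrak a,T)\ne0$, as required.

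It remains to treat $e=1$. Let $t\in C_j$, choose $i\ne j$, and consider the height four prime $\mathfrak p=(x,u_j,v_j,v_i)$. By (5), the localization at $\mathfrak p$ of $M=T/(J+(x,P))$ is
$$\big(\bar T/(\bar I_j,\ v_iP_j)\big)_{\mathfrak p}.$$
Since $(\bar I_j:P_j)=\mathfrak m_j$, the class of $P_j$ in this ring is nonzero and is killed by $\mathfrak p$. Hence $\mathfrak p$ is associated to $M$, and $\operatorname{pd}M\ge4$. In the exact sequence
$$0\to T/I\to T/J\oplus T/(x,P)\to M\to0,$$
the middle term has projective dimension two. So $\operatorname{pd}T/I\ge3$, which gives $\operatorname{pd}I=2$.

In every case, $\operatorname{pd}I=e+1=\varphi(t)$. ∎

## 6. Reduction to rank $\ell$

We use the acyclicity lemma of Peskine and Szpiro [PS] in the following form. Let $0\to G_d\to\dots\to G_0$ be a complex of finitely generated graded free $S$-modules with $d\le\ell$. If its homology in positive homological degrees has finite length, then that homology is zero.

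**Lemma 8.** *Let $(W_i)$ be a configuration of distinct two-dimensional spaces of linear forms in a polynomial ring $T$. Let $\pi:T\to S$ be induced by a surjection on linear forms such that $\dim\pi W_J=\min(\dim W_J,\ell)$ for all $J$. Put $I=\bigcap_i(W_i)$ and $I'=\bigcap_i(\pi W_i)$. If $\operatorname{pd}_TI\le\ell-2$, then $\operatorname{pd}_SI'=\operatorname{pd}_TI$.*

*Proof.* Let $G$ be the minimal free resolution of $T/I$. It has length at most $\ell-1$.

Take a prime $\mathfrak p$ of $S$ other than the irrelevant ideal, and let $J=\{i:\pi W_i\subset\mathfrak p\}$. Then $\pi W_J\ne V^*$, so $\pi$ is injective on $W_J$. Hence both $T$ and $S$ are polynomial rings over $\operatorname{Sym}W_J$, and in particular are flat over it. At $\pi^{-1}\mathfrak p$, the ideal $I$ agrees with $\bigcap_{i\in J}(W_i)$, which is extended from $\operatorname{Sym}W_J$. Flatness gives
$$\operatorname{Tor}^T_k(T/I,S)_{\mathfrak p}=0\quad(k>0),\qquad (\pi I)_{\mathfrak p}=I'_{\mathfrak p}.$$

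By the acyclicity lemma, $G\otimes_TS$ is a resolution of $S/\pi I$, and it is minimal. Its length is at most $\ell-1$, so $S/\pi I$ has positive depth. The finite length submodule $I'/\pi I$ must therefore vanish. So $G\otimes_TS$ is the minimal resolution of $S/I'$. ∎

**Proof of Theorem 1.** Take the family of Proposition 7, and apply a general surjection onto $V^*$. By Lemma 5(d), the image has constant type near $t_0$, and the dimension hypothesis of Lemma 8 holds there. Since $\ell\ge4$, the members remain distinct and two-dimensional. They also span $V^*$. Since $\varphi(t)\le\ell-2$, Lemma 8 shows that their ideal has projective dimension $\varphi(t)$. Now apply Theorem 3. ∎

**Proof of Corollary 2.** The arrangement $\mathcal A_t$ of Theorem 1 is tame exactly when $\varphi(t)=1$. For (b), take $\varphi=1$ on the given set and $\varphi=2$ elsewhere. The sets $\{0\}$ and $K\setminus\{0\}$ in $K$, with $t_0=0$, give the two failures of semicontinuity.

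For (a), take $K=\mathbb Q$, $N=\ell-3$, $t_0=0$ and
$$\varphi(t)=1+\#\{i:t_i\ne0\}.$$
Each maximal minor of the matrix of defining forms is either identically zero or nonzero at $0$. Hence the oriented matroid is constant on a small real ball around $0$. This ball contains rational points of $U$ with every value of $\varphi$. The segments joining these points are lattice isotopies. By Randell's theorem [R], lattice-isotopic complex arrangements have diffeomorphic complements. ∎
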